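# Quantum counterterms and superquintessence: how much anisotropy can cross into antigravity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformally coupled superquintessence has regular isotropic solutions that cross the hypersurface $F(\phi)=0$, where gravity becomes repulsive, but its anisotropic solutions are singular there. Gunzig and Saa proposed that a small counterterm $\alpha C_{abcd}C^{abcd}$ eliminates these singularities.

We show that it only displaces them. For either sign of $\alpha$, every Bianchi I solution that crosses transversally with fixed shear momentum $p\neq0$ ends within a proper time $O(|\alpha|^{1/3})$ of the crossing, generically at a curvature singularity. No tuning of the higher-derivative data avoids this. The largest momentum that can be carried across regularly is of order $|\alpha|^{1/4}$. We obtain the sharp constant, construct solutions that attain it, and determine the exponentially small stability radius of the isotropic crossing. The $|\alpha|^{1/4}$ bound persists for general couplings and quadratic counterterms.

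---

Observations continue to motivate models of superaccelerated expansion. Baryon acoustic oscillations, combined with supernovae and the cosmic microwave background, hint at a dark energy that had $w<-1$ in the past [1]. A minimally coupled canonical scalar field cannot behave in this way, but a nonminimally coupled one can [2]. One of the simplest examples is the conformally coupled model of [3],

$$S=\int d^4x\sqrt{-g}\,\{F(\phi)R-\partial_a\phi\,\partial^a\phi-2V(\phi)\},\qquad F=1-\frac{\phi^2}{6},\quad V=\Lambda+\frac m2\phi^2-\frac\Omega4\phi^4, \tag{1}$$

where we allow a cosmological constant $\Lambda$. Its most interesting isotropic histories pass through $F=0$.

Anisotropy obstructs that passage. Starobinsky found that the shear diverges at $F=0$ [4], and Abramo, Brenig, Gunzig and Saa showed that this is generic [5]. The same obstruction reappeared in the discussion of cyclic universes with an antigravity phase [6,7]. Exact Bianchi I solutions have been matched across the singularity [8], but they remain singular on it.

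Gunzig and Saa [9,10] proposed a remedy taken from semiclassical gravity. Renormalization requires terms quadratic in the curvature, and one of them leaves every isotropic solution unchanged:

$$S_\alpha=S+\alpha\int d^4x\sqrt{-g}\;C_{abcd}C^{abcd}. \tag{2}$$

They observed that the equations of (2) do not degenerate at $F=0$. They concluded that the anisotropic singularities disappear and that, for small $\alpha$, the solutions change little away from that hypersurface. They also announced a similar conclusion for general small quadratic counterterms.

The nondegeneracy is correct, but it gives no control that is uniform in $\alpha$. The Weyl term introduces a massive spin-2 ghost [11], whose squared mass here is $-F/2\alpha$. The ghost is therefore tachyonic on one side of the crossing. For constant $F$, the Bianchi I instability and the formation of singularities have been studied numerically [12,13], and pure Weyl gravity has been solved in this class [14]. These works do not decide whether suitably chosen solutions can cross $F=0$ with finite anisotropy, nor how much anisotropy can cross. We answer both questions, treating the equations of (2) as exact, as in [9,10].

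Consider the diagonal Bianchi I metrics

$$ds^2=a^2(\eta)\Big(-d\eta^2+\sum_i e^{2\sigma_i(\eta)}dx_i^2\Big),\qquad \sum_i\sigma_i=0 .$$

Primes denote derivatives in $\eta$, and dots denote derivatives in the proper time $t$. The shear $z=\sigma'/\sqrt6$ takes values in the Euclidean plane $\sum z_i=0$. Put

$$y=\frac{\phi}{\sqrt6},\qquad q=(a,\psi)=(a,ay),\qquad \langle q,q\rangle=a^2-\psi^2=a^2F,\qquad U=a^4V .$$

One has $a^2R=6(a''/a+|z|^2)$ and, up to a total derivative, $a^4C_{abcd}C^{abcd}=12|z'|^2+48|z|^4$ (see [12]). After division by 6, the Lagrangian becomes

$$L=-\langle q',q'\rangle+\langle q,q\rangle|z|^2-\tfrac13U+2\alpha\,(|z'|^2+4|z|^4).$$

The $\sigma_i$ are cyclic, so the *shear momentum*

$$p=a^2Fz-2\alpha\,(z''-8|z|^2z)$$

is conserved. For $\alpha=0$, it vanishes only on isotropic solutions, and $z=p/(a^2F)$ exhibits Starobinsky's singularity.

For $\alpha\ne0$, set

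$$\kappa=\operatorname{sgn}\alpha,\qquad \varepsilon=\sqrt{2|\alpha|},\qquad Q=\kappa a^2F,\qquad P=\kappa p .$$

The equations of motion and the Hamiltonian constraint are

$$q''=f(q)-|z|^2q, \tag{3}$$

$$\varepsilon^2z''=(Q+8\varepsilon^2|z|^2)\,z-P, \tag{4}$$

$$\langle q',q'\rangle-\tfrac13U=\kappa\big(\varepsilon^2|z'|^2-4\varepsilon^2|z|^4-Q|z|^2+2P\cdot z\big). \tag{5}$$

Here $f=\frac16(\partial_aU,-\partial_\psi U)=(ha,\;6\Omega\psi^3-ma^2\psi)$, with $h=m\psi^2+\frac23\Lambda a^2$. Equations (3) and (4) preserve (5), and the system is invariant under time reversal. The tachyonic side is $Q>0$. A solution always has $a>0$, and we say that it *ends* at an endpoint of its maximal interval of existence.

With $W=a\psi'-\psi a'=a^2y'$, Eq. (3) gives

$$|z|^2=h-\Big(\frac{a'}a\Big)'-\Big(\frac{a'}a\Big)^2,\qquad Q''=2\kappa\big(\langle q',q'\rangle+\langle q,f\rangle\big)-2|z|^2Q,\qquad W'=af_2-\psi f_1. \tag{6}$$

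Our first result is a singularity theorem. It assumes nothing about the Hubble rate or about the additional initial data $z,z'$.

**Theorem 1.** *There is a constant $C$, depending only on $V$, with the following property. Let $\alpha\neq0$, and let a solution with $p\ne0$ cross $F=0$ at an instant where $a=1$ and $c=|\dot F|>0$. Put*

$$t_*=C\Big(\frac{|\alpha|}{c}\Big)^{1/3}\max\Big\{1,\Big(\frac{c}{|p|}\Big)^{4/3}\Big\}.$$

*If $t_*\le C^{-1}\min\{c,1/c\}$, then the solution ends, to the past or to the future, within proper time $t_*$ of the crossing. If the three components of $p$ are distinct, then $R_{abcd}R^{abcd}$ is unbounded at that end.*

For fixed $c$ and $p$, the hypothesis holds for all small $|\alpha|$. Such solutions exist for arbitrary $z,z',p$ at the crossing, since there (5) is linear in $a'$ and merely determines it.

To describe the solutions that do cross regularly, fix $I=[\eta_-,\eta_+]$ with $\eta_-<0<\eta_+$, and fix $\kappa$. Call $q\in C^1(I)$ a *crossing curve* if $a>0$, $Q$ has the sign of $\eta$, and $c=Q'(0)>0$. The opposite orientation is covered by time reversal. For $N\ge0$, call a crossing curve an *$N$-history* if

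$$q''=f(q)-N|Q|^{-1/2}\,\mathbf 1_{\eta<0}\;q,\qquad 3\langle q',q'\rangle=U\ \text{ at }\eta=0, \tag{7}$$

where the differential equation is understood in integrated form. With $H=\dot a/a$, its first integral is

$$3FH^2+3H\dot F=\tfrac12\dot\phi^2+V+6\kappa N\,|F|^{1/2}a^{-3}\,\mathbf 1_{\eta<0}.$$

The $0$-histories are isotropic solutions of (1). For $N>0$, the nontachyonic side also contains a dust of ghost oscillations. It is known that an oscillating massive spin-2 field averages to dust [15]. What we determine is how much of it the crossing requires.

**Theorem 2.** *(i) Suppose that solutions on $I$ with $\varepsilon\to0$ have $q$ converging in $C^1(I)$ to a crossing curve. Then that curve is an $N$-history for some $N\ge0$, and*

$$\limsup\ \frac{|p|^2}{\sqrt{2|\alpha|}}\ \le\ \frac{2cN}{\pi}. \tag{8}$$

*(ii) Conversely, let $q_*$ be an $N$-history, and let $\nu_\varepsilon\to\nu$ with $\pi|\nu|^2\le2cN$. For all small $\varepsilon$ there is a solution of (3)–(5) on $I$ with $P=\sqrt\varepsilon\,\nu_\varepsilon$, and these solutions satisfy $q\to q_*$ in $C^1(I)$.*

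The constant in (8) is therefore sharp. In particular, an isotropic crossing can be approached by solutions with momenta $p$ if and only if $p=o(|\alpha|^{1/4})$. Histories with any $N>0$ exist on short intervals, as shown below. Hence some solutions with $|p|\asymp|\alpha|^{1/4}$ survive on both sides for a time independent of $\alpha$. In this regime the bound of Theorem 1 has the optimal order.

These solutions are specially chosen. If all nearby data are required to survive, the admissible anisotropy is much smaller.

**Theorem 3.** *Let $q_*$ be a $0$-history, and put*

$$A=\int_0^{\eta_+}\sqrt{Q_*}\,d\eta=\int_{Q_*>0}|F|^{1/2}\,dt .$$

*Let $r(\alpha)$ be the supremum of the radii $r$ such that every solution whose data $(q,q',z,z',p)$ at $\eta_-$ lie within distance $r$ of $(q_*,q_*',0,0,0)$ exists on all of $I$. Then*

$$r(\alpha)=\exp\Big(-\frac{A+o(1)}{\sqrt{2|\alpha|}}\Big).$$

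*Moreover, for $0<b<A$ there are data within distance $e^{-(b-o(1))/\varepsilon}$ that produce a curvature singularity at $\eta_b+o(1)$, where $\int_0^{\eta_b}\sqrt{Q_*}\,d\eta=b$.*

Finally, consider the general counterterm $\alpha_1R^2+\alpha_2R_{ab}R^{ab}+\alpha_3R_{abcd}R^{abcd}$. Modulo the Gauss–Bonnet density, it equals $\alpha C_{abcd}C^{abcd}+\beta R^2$, with $\alpha=\alpha_2/2+2\alpha_3$ and $\beta=\alpha_1+(\alpha_2+\alpha_3)/3$. The effective coupling is now $\mathcal F=F+2\beta R$, and it replaces $F$ in the definition of $p$.

**Theorem 4.** *Let $F$ and $V$ be arbitrary smooth functions, and let $K\geq1$. Suppose that a solution of this theory on $|\eta|\le1/K$ satisfies $\mathcal F(0)=0$, $K^{-1}\le|\mathcal F'|\le K$, and $a,\,a^{-1},|a'|,|\phi|,|\phi'|,|R|\le K$. Then $|p|\le C|\alpha|^{1/4}$ whenever $|\alpha|\le1/C$. The constant $C$ depends only on $K,F,V$, and in particular not on $\beta$.*

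The proofs combine two facts. The Weyl term is absent from (3), so the shear always focuses, and the mere survival of a solution bounds $\int|z|^2$. On the other hand, a nonzero $p$ forces oscillations of $z$ with amplitude at least of order $|p|/\sqrt\varepsilon$, unless $z$ grows exponentially on the tachyonic side. We begin with the first fact. Below, $C$ denotes constants independent of $\varepsilon$, which may change from line to line.

**Lemma 1.** *For each $M\ge1$ there are $T_0$ and $C$ with the following property. Let a solution exist on $|\eta-\eta_0|<T\le T_0$, with $M^{-1}\le a\le M$, $|y|\le M$ and $T|W|\le1$ at $\eta_0$. Then on that interval*

$$a\le4a(\eta_0),\qquad |q|\le C,\qquad |W-W(\eta_0)|\le CT .$$

*On the middle half $|\eta-\eta_0|\le T/2$ one also has*

$$a\ge a(\eta_0)/4,\qquad T|a'|\le C,\qquad T\!\int|z|^2d\eta\le C .$$

*Proof.* Take $\eta_0=0$, and work on a symmetric subinterval where $|q|\le17M^2$. There $|h|,|W'|\le k^2$ for some $k=k(M,V)>0$. Choose $T_0$ with $2kT_0\le1$.

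By (3), $a''\le k^2a$. On any subinterval, $a$ therefore lies above the solution of $\tilde a''=k^2\tilde a$ with the same endpoint values. Since $\sinh ks/\sinh kl\ge s/2l$ for $0\le s\le l\le1/k$, the function $a$ is at least one half of each of its chords.

The chord over $[-\eta,\eta]$ gives $a(\eta)\le4a(0)$. The chord between $0$ and $\eta$ gives $|\int_0^\eta a^{-2}|\le4|\eta|/(a(0)a(\eta))$. Hence

$$|\psi(\eta)-y(0)a(\eta)|=a(\eta)\Big|\int_0^\eta\frac W{a^2}\Big|\le\frac{4T\sup|W|}{a(0)}\le8M .$$

Thus $|q|\le16M^2$, and by continuity these bounds hold on all of $(-T,T)$.

Chords from $0$ to points approaching $\pm T$ give $a\ge a(0)/4$ on the middle half. Since $0<a\le C$ and $a''\le C$, Taylor's inequality with steps $\pm T/4$ gives $|a'|\le C/T$ there. Integrating the first identity in (6) gives the last bound. ∎

For the second fact we use the Liouville–Green transformation and Airy matching, which are classical tools [16]. We give the estimates because $Q$ depends on the solution and has no uniform bound on its higher derivatives.

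We need the following properties of the Airy and Scorer functions [16,17]. The function $\mathrm{Gi}$ solves $u''=\xi u-1/\pi$. On $\xi\ge0$ it satisfies $0<\mathrm{Gi}\le C/(1+\xi)$, while $\mathrm{Ai}$ is positive and bounded, and $\mathrm{Bi}$ is positive and increases faster than exponentially. As $\xi\to+\infty$, with $\chi=\frac23\xi^{3/2}+\frac\pi4$,

$$\mathrm{Ai}(-\xi)=\frac{\sin\chi+o(1)}{\sqrt\pi\,\xi^{1/4}},\qquad \mathrm{Bi}(-\xi)=\frac{\cos\chi+o(1)}{\sqrt\pi\,\xi^{1/4}},\qquad \mathrm{Gi}(-\xi)=\mathrm{Bi}(-\xi)-\frac1{\pi\xi}+O(\xi^{-4}). \tag{9}$$

The corresponding differentiated formulas also hold.

Let $z$ solve (4) on $[-T_1,T_2]$, where $0\le T_1,T_2\le K$ and $\varepsilon\le1$. Let $Q$ be any $C^2$ function such that

$$K^{-1}\le \frac Q\eta\le K,\qquad |Q'|\le K,\qquad |Q''|\le K(1+|\eta||z|^2),\qquad \int|z|^2d\eta\le K. \tag{10}$$

Introduce the inner variables

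$$\delta=\varepsilon^{2/3},\qquad x=\frac\eta\delta,\qquad Z(x)=\delta^{1/4}z(\delta x),\qquad \nu=\frac P{\sqrt\varepsilon},$$

and put $c=Q'(0)$ and $\mu=|Z(0)|+|Z_x(0)|+|\nu|$.

**Lemma 2.** *Under (10), the following statements hold, with $C=C(K)$.*

*(a) For $\eta\le0$, $|z|\le C\mu\,(|\eta|+\delta)^{-1/4}$.*

*(b) Consider a sequence with $\varepsilon\to0$ along which $T_1,T_2,c,\nu,Z(0),Z_x(0)$ converge and $Q$ converges uniformly. Use the same letters for the limits. On each side where the limiting interval is nontrivial, $Z$ converges in $C^1_{\rm loc}$ to*

$$\lambda\,\mathrm{Gi}(c^{1/3}x)+k\,\mathrm{Ai}(c^{1/3}x)+j\,\mathrm{Bi}(c^{1/3}x),\qquad \lambda=\pi c^{-2/3}\nu, \tag{11}$$

*for some vectors $k,j$. On $\eta\le0$, the measure $|z|^2d\eta$ converges weakly to $N|Q|^{-1/2}d\eta$, where*

$$2N=\frac{c^{1/3}}\pi\big(|\lambda+j|^2+|k|^2\big). \tag{12}$$

*(c) If $T_1,T_2\ge1/K$, then $\mu\le C$ for $\varepsilon\le1/C$. In particular $|P|^2\le C\varepsilon$. In this case $j=0$ in (b), and $\int_0^{\eta_0}|z|^2\to0$ for every $0<\eta_0<\lim T_2$.*

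*Proof.* Equation (4) becomes

$$Z_{xx}=GZ-\nu,\qquad G(x)=\frac{Q(\delta x)}\delta+8\delta^2|z(\delta x)|^2 . \tag{13}$$

We regard $G$ as a given coefficient, so that all estimates below are homogeneous in $(Z,\nu)$.

By (10), $|Q'(\eta)-c|\le C|\eta|$, and the second term of $G$ has integral at most $8K\delta$. Thus $G-cx\to0$ in $L^1$ on bounded intervals. Gronwall's inequality gives $|Z|+|Z_x|\le C\mu$ for $|x|\le1$, and it gives convergence to a solution of $Z_{xx}=cxZ-\nu$. Every such solution has the form (11).

For $\eta\le-\delta$, set

$$\omega=\sqrt{-Q},\qquad \theta'=\frac\omega\varepsilon,\qquad Y=\omega^{1/2}\Big(z-\frac PQ\Big),\qquad B=e^{-i\theta}(Y-iY_\theta).$$

Then $Y=\operatorname{Re}(Be^{i\theta})$ and $|B|^2=|Y|^2+|Y_\theta|^2$. Substitution in (4) gives

$$Y_{\theta\theta}+Y=\frac{\varepsilon^2}{\omega^2}\Big[\big(8|z|^2-\omega^{1/2}(\omega^{-1/2})''\big)Y+\omega^{1/2}\Big(\frac{8|z|^2}Q-\Big(\frac1Q\Big)''\Big)P\Big].$$

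By (10), both $|\omega^{1/2}(\omega^{-1/2})''|$ and $|\eta\,(1/Q)''|$ are at most $C(\eta^{-2}+|z|^2)$. Also $|P||\eta|^{-3/4}\le|\nu|$. Since $|B'|=(\omega/\varepsilon)|Y_{\theta\theta}+Y|$, we obtain

$$|B'|\le C\varepsilon|\eta|^{-1/2}(\eta^{-2}+|z|^2)\,(|B|+|\nu|).$$

For $L\ge1$, the coefficient on the right has integral at most $C(L^{-3/2}+\delta)$ over $\eta\le-L\delta$. In inner variables,

$$Y=|Q/\delta|^{1/4}\,(Z-\nu\delta/Q),\qquad Y_\theta=|Q/\delta|^{-1/2}\,Y_x, \tag{14}$$

so $|B(-\delta)|\le C\mu$. Gronwall's inequality now yields

$$|B|\le C\mu,\qquad |B(\eta)-B(-L\delta)|\le C\mu\,(L^{-3/2}+\delta)\quad\text{for }\eta\le-L\delta. \tag{15}$$

This proves (a).

Next let $\varepsilon\to0$ and then $L\to\infty$. By (9), (11) and (14), $|B(-L\delta)|^2$ tends to the right-hand side of (12). On compact subintervals of $\eta<0$,

$$|z|^2=\frac1{2\omega}\Big(|B|^2+\operatorname{Re}\big(B\cdot B\,e^{2i\theta}\big)\Big)+O(\mu^2\sqrt\varepsilon).$$

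By (15), we may replace $B$ by the constant $B(-L\delta)$, with an error that vanishes in the same double limit. Against a $C^1$ test function, the oscillating term then contributes $O(\varepsilon)$, by one integration by parts. The bound (a) excludes concentration at the endpoints. This proves (b).

For (c), fix $0<\eta_0<T_2$. By the integral bound in (10), there is $\eta_1\in[(\eta_0+T_2)/2,T_2]$ with $|z(\eta_1)|^2\le2K/(T_2-\eta_0)$. Put $x_1=\eta_1/\delta$ and $\gamma=K^{-1/3}$. Since $G\ge\gamma^3x$ for $x\ge0$, we claim that

$$|Z(x)|\le C\big(|Z(0)|+|\nu|\big)\,\mathrm{Gi}(\gamma x)+|Z(x_1)|\,\frac{\mathrm{Bi}(\gamma x)}{\mathrm{Bi}(\gamma x_1)},\qquad 0\le x\le x_1. \tag{16}$$

Indeed, for large enough $C$, the right-hand side $v$ satisfies $v_{xx}-Gv\le-|\nu|$ and dominates $|Z|$ at both endpoints. The maximum principle, applied to $e\cdot Z-v$ for each unit vector $e$, proves (16).

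Suppose that $\mu\to\infty$ along a sequence with $\varepsilon\to0$. Pass to a subsequence and apply (b) to $(Z,\nu)/\mu$, keeping the same coefficient $G$. By (16), the limit is bounded on $x\ge0$, so $j=0$. The normalized data have a nonzero limit, so $(\lambda,k)\ne0$ and $N>0$. But $\int|z|^2/\mu^2\le K/\mu^2\to0$, a contradiction. Hence $\mu$ is bounded.

Applied without normalization, (16) again gives $j=0$. It also gives

$$\int_0^{\eta_0}|z|^2d\eta\le C\delta^{1/2}+\eta_0|z(\eta_1)|^2\,\frac{\mathrm{Bi}(\gamma\eta_0/\delta)^2}{\mathrm{Bi}(\gamma\eta_1/\delta)^2}\longrightarrow0 .$$

This proves (c). ∎

We also need to know that the end of a solution is a true singularity.

**Lemma 3.** *Suppose that a solution ends at a finite $\eta_*$, that $q$ is bounded near $\eta_*$, and that the components of $p$ are distinct. Then $R_{abcd}R^{abcd}$ is unbounded near $\eta_*$.*

*Proof.* By time reversal, assume that the end is in the future. It is reached in finite proper time. With $a_i=ae^{\sigma_i}$ and $H_i=\dot a_i/a_i$,

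$$R_{abcd}R^{abcd}=4\sum_i(\ddot a_i/a_i)^2+4\sum_{i<j}H_i^2H_j^2 .$$

Suppose that this is bounded. Each $a_i$ then solves a linear equation with bounded coefficient. So $a_i$ and $\dot a_i$ have finite limits, which cannot both vanish. If no $a_i$ tends to zero, then $z$ and $1/a$ are bounded, and (3)–(4) continue the solution. We may therefore assume that $a_1\to0$.

Let $\tau$ be the remaining proper time and let $\Delta=\eta_*-\eta$. Then $H_1=-\tau^{-1}(1+O(\tau^2))$, and the boundedness of $H_1H_2$ and $H_1H_3$ gives $H_2,H_3=O(\tau)$. Consequently

$$a={\rm const}\cdot\tau^{1/3}\,(1+O(\tau^2)),\qquad \Delta=\frac{3\tau}{2a}\,(1+O(\tau^2)).$$

Using $z_i=a(H_i-H)/\sqrt6$, we find

$$8|z|^2=2\Delta^{-2}+O(\Delta),\qquad d:=z_2-z_3=O(\Delta^2).$$

Equation (4) then gives $d''-2d/\Delta^2=-(P_2-P_3)/\varepsilon^2+O(\Delta^2)$, whose solutions are

$$d=-\frac{P_2-P_3}{3\varepsilon^2}\,\Delta^2\ln\Delta+\frac{\rm const}\Delta+O(\Delta^2).$$

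This is compatible with $d=O(\Delta^2)$ only if $P_2=P_3$, contrary to the hypothesis. ∎

*Proof of Theorem 1.* Put the crossing at $\eta=0$, so that $|y(0)|=1$ and $|W(0)|=c/2$. Suppose that the solution exists on $(-T,T)$, where $T\le\theta_0\min\{c,1/c\}$ and $\theta_0$ is a small constant depending only on $V$.

Lemma 1 shows that $1/2\le W/W(0)\le2$. On $|\eta|\le T/2$ it also gives $1/4\le a\le4$ and $|a'|\le C/T$. Since $y'=W/a^2$, we have $|y-y(0)|\asymp c|\eta|$ there. After reversing time if necessary, it follows that $Q/\eta\asymp c$. Moreover,

$$Q'=2\kappa\big(aa'(1-y^2)-yW\big)=O(c),$$

$$\langle q',q'\rangle=a'^2(1-y^2)-\frac{2ya'W}a-\frac{W^2}{a^2}=O(c/T).$$

By (6), and because $T\le c$, we get $|Q''|\le Cc/T+2|z|^2|Q|$.

Now rescale:

$$\hat\eta=\frac\eta T,\qquad \hat z=Tz,\qquad \hat Q=\frac Q{cT},\qquad \hat P=\frac Pc,\qquad \hat\varepsilon^2=\frac{\varepsilon^2}{cT^3}.$$

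Equation (4) keeps its form, and (10) holds on $[-\frac12,\frac12]$ with $K$ depending only on $V$. By Lemma 2(c), either $\hat\varepsilon>1/C$ or $|\hat P|^2\le C\hat\varepsilon$. In both cases

$$T\le C_1\ell,\qquad \ell=(|\alpha|/c)^{1/3}\max\{1,(c/|p|)^{4/3}\},$$

with $C_1$ depending only on $V$.

Take the constant of the theorem to be $\max\{8C_1,1/\theta_0\}$. Then $T=2C_1\ell$ is an admissible value, so the solution cannot exist on all of $(-T,T)$. Let $T_*<T$ be the distance from $0$ to the nearer end. Lemma 1, applied on $(-T_*,T_*)$, shows that $q$ is bounded and $a\le4$ up to that end. The end is thus reached within proper time $4T_*\le t_*$, and Lemma 3 applies. ∎

*Proof of Theorem 2.* We first check that (7) determines $q$ from its data at $\eta=0$. For two nearby curves with the same data and $Q(0)=0$,

$$\big||Q_1|^{-1/2}-|Q_2|^{-1/2}\big|\le C|\eta|^{-1/2}\sup_{[\eta,0]}|q_1'-q_2'| .$$

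The weight $|\eta|^{-1/2}$ is integrable. Gronwall's inequality therefore gives uniqueness, and Picard iteration gives local existence for every $N$.

(i) For small $\varepsilon$, $Q$ has exactly one zero, and this zero tends to $0$. Translate it to the origin. The $C^1$ convergence and (6) imply (10). By Lemma 2(c), $\mu$ is bounded, so every subsequence has a further subsequence to which (b) applies with $j=0$.

Passing to the limit in the integrated form of (3) gives the differential equation in (7), where (12) reads

$$2N=\frac{\pi|\nu|^2}c+\frac{c^{1/3}|k|^2}\pi . \tag{17}$$

At the crossing, the bracket in (5) equals

$$D=\delta^{1/2}\big(|Z_x(0)|^2+2\nu\cdot Z(0)\big)-4\delta^2|Z(0)|^4, \tag{18}$$

which tends to zero. The limit is therefore an $N$-history. Since the limiting curve determines $N$, (17) proves (8).

(ii) Choose $k$ satisfying (17), and put $Z_0=\lambda\,\mathrm{Gi}(0)+k\,\mathrm{Ai}(0)$. We first construct the solution on $[0,\eta_+]$. Consider the closed convex set

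$$\mathcal C=\Big\{(\rho,s)\in C[0,\eta_+]\times\mathbb R:\ \rho\ge0,\ \int\rho\le\delta^{1/4},\ |s|\le\delta^{1/4}\Big\}.$$

Given $(\rho,s)\in\mathcal C$, solve

$$q''=f(q)-\rho q,\qquad q(0)=q_*(0),\qquad q'(0)=q_*'(0)+s\,q_*(0).$$

By Gronwall's inequality, $q-q_*=O(\delta^{1/4})$ in $C^1$. The vector $q_*(0)$ is null. Hence $Q(0)=0$, $Q'(0)=c$, and

$$\langle q',q'\rangle-\tfrac13U=\kappa cs\quad\text{at }\eta=0 . \tag{19}$$

In particular, $Q/\eta\asymp1$ uniformly.

Next solve the linear problem

$$Z_{xx}=(Q/\delta+8\delta^2\rho)Z-\nu_\varepsilon,\qquad Z(0)=Z_0,\qquad Z(\eta_+/\delta)=0 .$$

Its coefficient is nonnegative, so it has a unique solution. The barrier (16) gives $|Z|\le C/(1+x)$, and the equation on $[0,1]$ then gives $|Z_x(0)|\le C$. Thus $\int|z|^2d\eta=O(\delta^{1/2})$, and the quantity (18), formed with $\nu_\varepsilon$, is $O(\delta^{1/2})$.

For small $\varepsilon$, the map $(\rho,s)\mapsto(|z|^2,D/c)$ therefore sends $\mathcal C$ into itself. For fixed $\varepsilon$ it is continuous, and its image is relatively compact because $z$ is bounded in $C^1$. Schauder's theorem provides a fixed point. This fixed point solves (3) and (4), and by (19) it also satisfies (5).

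These solutions obey (10) on $[0,\eta_+]$. By Lemma 2(b), every subsequential limit of $Z$ has the form (11). It is bounded on $x\ge0$ and equals $Z_0$ at $x=0$. Hence it has $j=0$ and the chosen value of $k$. In particular, the Cauchy data of $Z$ at $0$ converge.

Now evolve backwards. Fix a small $\gamma_0>0$. Let $[\tau_\varepsilon,0]\subset I$ be the largest interval on which the solution stays within $\gamma_0$ of $q_*$ in $C^1$. There (6) gives (10) uniformly in $\varepsilon$. Lemma 2(a) bounds $z$, so the solution does not end at $\tau_\varepsilon$. It also gives $|q''|\le C|\eta|^{-1/2}$, so the functions $q'$ are equicontinuous.

By Lemma 2(b), every subsequential limit solves (7) with the given $N$ and with the data of $q_*$. By uniqueness, it equals $q_*$. The $C^1$ distance to $q_*$ on $[\tau_\varepsilon,0]$ therefore tends to zero. This forces $\tau_\varepsilon=\eta_-$ for small $\varepsilon$. ∎

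*Proof of Theorem 3.* The mechanism is the familiar delayed loss of stability in slowly driven systems [18]. We must also show that it terminates in a singularity.

Fix $\gamma>0$, and put

$$n=(|Q_*|+\gamma^2)^{1/2},\qquad E=(n^2|z|^2+\varepsilon^2|z'|^2)^{1/2},\qquad \tilde Q=Q+8\varepsilon^2|z|^2 .$$

By (4),

$$EE'=nn'|z|^2+(n^2+\tilde Q)\,z\cdot z'-P\cdot z' .$$

Write $Q_*^+=\max\{Q_*,0\}$. As long as $|\tilde Q-Q_*|\le\gamma^2$, we have $|n^2+\tilde Q|\le2(Q_*^++\gamma^2)$. Also $|z\cdot z'|\le E^2/2n\varepsilon$. In either time direction, it follows that

$$E(\eta)\le C_\gamma\Big(E(\eta_0)+\frac{|P|}\varepsilon\Big)\exp\frac1\varepsilon\Big(\Big|\int_{\eta_0}^\eta\sqrt{Q_*^+}\Big|+\gamma|I|\Big). \tag{20}$$

Suppose that the data at $\eta_-$ lie within $e^{-b/\varepsilon}$ of the isotropic data, with $b>A+\gamma|I|$. Then (20) makes $z$ exponentially small, and (3) makes $q-q_*$ exponentially small in $C^1$. The condition $|\tilde Q-Q_*|\le\gamma^2$ thus persists on all of $I$. Since $\gamma$ is arbitrary, $\liminf\varepsilon\ln r\ge-A$.

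For the converse, let $0<b<A$, and choose a unit vector $e$ with distinct components. At $\eta=0$, prescribe

$$q=q_*,\qquad q'=q_*',\qquad z=z'=0,\qquad P=-e^{-b/\varepsilon}\,e .$$

These data satisfy (5). Since $Q_*^+=0$ on $[\eta_-,0]$, the preceding argument run backwards shows that the data at $\eta_-$ are within $e^{-(b-o(1))/\varepsilon}$ of the isotropic data.

By uniqueness, $z=ue$, where

$$u''=(Q/\varepsilon^2+8u^2)\,u+\varepsilon^{-2}e^{-b/\varepsilon},\qquad u(0)=u'(0)=0. \tag{21}$$

Let $\tau$ be the first positive time at which $|u|=\varepsilon$, or $\eta_+$ if there is none. On $[0,\tau]$ we have $q-q_*=O(\varepsilon^2)$ in $C^1$. Hence $Q\ge0$ and $u,u'\ge0$ there. By (20), $\tau\ge\eta_b-o(1)$.

For the opposite inequality, note that $u(\eta)\ge\eta^2e^{-b/\varepsilon}/2\varepsilon^2$. On a subinterval of length $l$ where $Q\ge Q_0$, (21) multiplies $u$ by at least $\cosh(l\sqrt{Q_0}/\varepsilon)$. Using finer and finer fixed partitions, we get

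$$u(\eta)\ge\exp\frac1\varepsilon\Big(\int_0^\eta\sqrt{Q_*}-b-o(1)\Big)$$

for each fixed $\eta\in(0,\tau]$. Therefore $\tau\to\eta_b$.

Fix a small $T>0$, independent of $\varepsilon$, and suppose that the solution exists on $(\tau-T,\tau+T)$. By Lemma 1, $a\ge a(\tau)/4$ and $|y-y(\tau)|\le CT$ on $[\tau,\tau+T/2]$. Since $Q_*(\eta_b)>0$, we have $Q\ge Q_0>0$ there, with $Q_0$ independent of $\varepsilon$. Equation (21) gives

$$u'^2\ge Q_0\,(u^2-\varepsilon^2)/\varepsilon^2+4(u^4-\varepsilon^4).$$

Thus $u$ becomes infinite within a time $O(\varepsilon\ln(1/\varepsilon))$, which is a contradiction for small $\varepsilon$.

Since $T$ is arbitrarily small, the solution ends at $\eta_b+o(1)$. Lemma 1 bounds $q$ up to that end, and Lemma 3 shows that the curvature is unbounded. Letting $b\to A$ gives $\limsup\varepsilon\ln r\le-A$. ∎

*Proof of Theorem 4.* For $\alpha=0$, we have $p=a^2\mathcal Fz$, which vanishes at the crossing. For $\alpha\ne0$, variation of the $\sigma_i$ gives (4) with $Q=\kappa a^2\mathcal F$. After reversing time if necessary, $Q/\eta\asymp1$, and $Q'$ is bounded.

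The geometric identity $|z|^2=a^2R/6-a''/a$ bounds $\int|z|^2$. The Weyl term does not contribute to the trace of the field equations, which reads

$$3\,\Box\mathcal F=FR-\partial_a\phi\,\partial^a\phi-4V .$$

Hence $(a^2\mathcal F')'=-a^4\Box\mathcal F$ is bounded independently of $\alpha$ and $\beta$. It follows that

$$Q''=\kappa\big[(a^2\mathcal F')'+2aa'\mathcal F'+2a'^2\mathcal F+2aa''\mathcal F\big]=O(1)-2|z|^2Q .$$

Thus (10) holds, and Lemma 2(c) gives $|p|^2\le C\varepsilon$. ∎

In conclusion, the conformal counterterm makes $F=0$ a regular point of the field equations, but it does not carry a finite anisotropy between gravity and antigravity when $\alpha$ is small. A singularity survives within a time of order $|\alpha|^{1/3}$ of the crossing. Regular passage requires a shear momentum of order at most $|\alpha|^{1/4}$, accompanied by at least the amount of ghost dust prescribed by (8). Passage for a whole ball of data around the isotropic solution requires an exponentially small radius.

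The singular solutions are exact solutions of (2), so they also rule out a general regularity statement without symmetry. The existence and stability results are proved only within the diagonal Bianchi I class. Tangential crossings, nonlocal quantum corrections and terms beyond quadratic order in the curvature lie outside these theorems.
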